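\documentclass[reprint,prd,aps,twocolumn,eqsecnum,amsmath,amssymb]{revtex4-1}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ca}{\mathrm{Ca}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A drop that slides without slipping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ordinary viscous drop of any Young angle, held to a wall by van der Waals attraction, is proved in two dimensions to slide with finite friction and no slip. Its microscopic contact angle is $\pi$; at a smaller angle no force can move it with finite dissipation.
\end{abstract}

\maketitle

In 1974 Dussan \& Davis \cite{DD} marked a drop of honey with dye and watched the mark travel to the front edge and stick to the plate: the liquid was rolling. Three years earlier Huh \& Scriven \cite{HS} had found that a liquid wedge which adheres to a plate needs an infinite force to move at all. One escape, noticed by Benney \& Timson \cite{BT} in 1980, is a contact angle of $\pi$. Solonnikov \cite{Sol}, building on work with Pukhnachev \cite{PS}, proved that slow flows with this angle exist in a plane capillary. These flows involve no intermolecular forces and, like the rolling drops of Mahadevan \& Pomeau \cite{MP}, describe a liquid that does not wet the solid. A second escape, pursued by Hervet \& de Gennes \cite{HdG} in 1984, is the van der Waals force. Durastanti \& Giacomelli \cite{DG} have recently shown that singular potentials of this kind give fronts of finite dissipation, within the lubrication approximation. In 2024 Krechetnikov \& Zelnikov \cite{KZ} argued from the Lifshitz theory that the microscopic angle is typically $0$ or $\pi$, and that quantum stresses remove the paradox by making the liquid act as a solid near the tip. Their dynamical argument compares the sizes of two stresses and does not construct a flow.

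Here we decide both cases without the lubrication approximation. At any angle below $\pi$, zero included, no force can move the edge of a viscous liquid with finite dissipation. At the angle $\pi$ we construct a whole sliding drop, advancing and receding edges together, that solves the Navier--Stokes equations for van der Waals attraction of any strength, and we compute its friction. No slip, precursor film or solidification is needed. To our knowledge this is the first existence theorem for a moving, partially wetting drop that obeys the full equations with no slip.

\section{Where the paradox survives}

All flows below are planar, the wall is $y=0$, and $D(u)$ is the symmetric gradient of the velocity $u$. A liquid of viscosity $\mu$ dissipates at the rate $2\mu\int|D(u)|^2$.

Fix a number $k$ and put $\xi=x-ky$. Suppose that for $0\le t\le T$ the liquid in $\xi>0$ occupies
\begin{equation}\label{graph}
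\Omega_t=\{\xi>0,\ 0<y<h(\xi,t)\},
\end{equation}
where $h\ge0$ is continuous, $\ell$-Lipschitz in $\xi$, and zero beyond some fixed $\xi$. The tilt makes this class wide. A wedge of angle $\theta\in(0,\pi)$ belongs to it once $k>-\cot\theta$. So does, with $k=\ell=1$, every front whose height decreases with $x$, including cusps and vertical tangents.

The velocity is divergence free and vanishes on the wall. It carries the liquid: the volume $M=\int_\xi^\infty h\,\dd\xi'$ satisfies $\partial_tM=j$ weakly, where $j(\xi,t)$ is the flux through the section of $\Omega_t$ at $\xi$. We assume nothing about the forces.

\begin{theorem}\label{pin}
If $\int_0^T\!\int_{\Omega_t}|D(u)|^2<\infty$, then the position of the front, $s(t)=|\{\xi>0:M(\xi,t)>0\}|$, is constant.
\end{theorem}

\emph{Proof.} Fix $t$ and $\xi$ with $h=h(\xi)>0$. The triangle $T_\xi$ with vertices $(\xi,0)$, $(\xi,h)$, $(\xi+h/2\ell,0)$ in the $(\xi,y)$ plane lies in the liquid, and all such triangles are similar. Take the stream function that vanishes, with its gradient, on the base. Its value at the apex is $j$. Korn's inequality, the embedding $H^2\subset C^0$ and scaling give
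\[
j^2\le Ch^2\int_{T_\xi}|D(u)|^2,\qquad C=C(k,\ell).
\]
If $(\xi',y)\in T_\xi$, then $h(\xi)/2\le h(\xi')\le3h(\xi)/2$, and hence $0\le\xi'-\xi\le h(\xi')/\ell$. The integral of $1/h(\xi)$ over all such $\xi$ is therefore at most $3/2\ell$. By Fubini's theorem,
\begin{equation}\label{lub}
\int_{h>0}\frac{j^2}{h^3}\,\dd\xi\le C\int_{\Omega_t}|D(u)|^2 .
\end{equation}

For $0<\nu<1$ let $f(m)=\ln(m/\nu)/\ln(1/\nu)$ on $[\nu,1]$, with $f=0$ below and $f=1$ above this interval. Then $s_\nu(t)=\int_0^\infty f(M)\,\dd\xi$ tends to $s(t)$ as $\nu\to0$. By \eqref{lub}, $j$ is square integrable, so $\dot s_\nu=\int f'(M)j\,\dd\xi$. The Lipschitz bound gives $h^2\le2\ell M$, and $h=-\partial_\xi M$, whence
\[
\int f'(M)^2h^3\,\dd\xi\le2\ell\int f'(m)^2m\,\dd m=\frac{2\ell}{\ln(1/\nu)}.
\]
The Cauchy--Schwarz inequality now yields
\[
|s_\nu(t)-s_\nu(0)|^2\le\frac{CT}{\ln(1/\nu)}\int_0^T\!\!\int_{\Omega_t}|D(u)|^2,
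\]
and we let $\nu\to0$. \hfill$\square$

For steady wedges the conclusion is classical \cite{DD,PS}. For thin films with finite $\iint j^2/h^3$ it was proved by Kn\"upfer, Roodenburg \& Vel\'azquez \cite{KRV}, and the second half of our proof is a version of their argument with mass labels. The new step is \eqref{lub}, which carries the result over to the full equations and to overhanging fronts. It also covers steep fronts that can move in lubrication theory. In particular, the right-angled profiles of Ref.~\cite{DG} cannot translate with finite dissipation once that approximation is dropped.

Theorem~\ref{pin} applies to every material that dissipates at least a fixed multiple of $|D|^2$. Added anisotropic stresses, a higher viscosity near the tip, or a yield stress on top of the viscosity thus cannot rescue the angle $0$. We turn to $\pi$.

\section{Origin of Young's angle}

Let the drop be surrounded by vacuum and have surface tension $\gamma$. The wall attracts the liquid with force density $\nabla\Pi(y)$, where $\Pi$ is smooth, positive and strictly decreasing on $[0,\infty)$. The main example is the nonretarded van der Waals law \cite{DLP}, with Hamaker constant $A_{\rm H}$ and molecular cutoff $\delta$:
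\begin{equation}\label{vdw}
\Pi(y)=\frac{A_{\rm H}}{6\pi(y+\delta)^3},\qquad
w=\int_0^\infty\!\Pi\,\dd y=\frac{A_{\rm H}}{12\pi\delta^2}.
\end{equation}

Put the right contact point at the origin and follow the free surface $\Gamma$ counterclockwise. Its tangent is $\tau=(\cos\phi,\sin\phi)$, its outward normal is $n=(\sin\phi,-\cos\phi)$, and its curvature $\kappa$ is the derivative of $\phi$ in arclength. A contact angle $\pi$ at both ends means that $\phi$ runs from $0$ to $2\pi$.

At rest the pressure is $\gamma/R+\Pi(y)$, where the constant $R>0$ sets the size of the drop. Laplace's law and its first integral read
\begin{equation}\label{static}
\kappa=\frac1R+\frac{\Pi(y)}\gamma,\qquad
1-\cos\phi=\frac yR+\frac1\gamma\int_0^y\!\Pi .
\end{equation}
Both $\phi$ and $y$ increase until $\phi=\pi$, after which the curve continues by mirror symmetry. Since $\kappa$ decreases on the way up, the top lies at $x=\int_0^\pi\kappa^{-1}\cos\phi\,\dd\phi<0$. The curve therefore returns to the wall to the left of the origin. Together with the wetted segment $S$ it bounds a convex $C^{1,1}$ domain $\Omega_0$. We write $\kappa_0=1/R+\Pi(0)/\gamma$ for the curvature at its contact points.

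For the law \eqref{vdw} with $w<2\gamma$, the visible angle $\pi-\phi$ at heights $\delta\ll y\ll R$ is the angle $\theta_0$ given by
\begin{equation}\label{young}
w=\gamma(1+\cos\theta_0).
\end{equation}
This is the Young--Dupr\'e relation, and every $\theta_0\in(0,\pi)$ occurs. The surface closes smoothly onto the wall, like the faces of Barenblatt's cohesive crack \cite{Bar}.

\section{How to slide a drop}

Let a force density $Ge_x$, such as gravity along a window, drive the drop at a constant speed $U$. Use coordinates that move with the drop. Write the velocity relative to the wall as $Uv$ and the pressure as $\gamma/R+\Pi(y)+Gx+\mu Up$. With density $\rho\ge0$ and $\sigma=-pI+2D(v)$, the Navier--Stokes problem is
\begin{subequations}\label{NS}
\begin{align}
&\Delta v-\nabla p=\frac{\rho U}{\mu}(v-e_x)\cdot\nabla v,\quad\dv v=0,\label{bulk}\\
&v|_S=0,\qquad v\cdot n|_\Gamma=n_x,\qquad\tau\cdot\sigma n|_\Gamma=0,\label{bc}\\
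&\gamma\kappa=\gamma/R+\Pi(y)+Gx-\mu U\,n\cdot\sigma n\quad\text{on }\Gamma.\label{normal}
\end{align}
\end{subequations}
The domain $\Omega$ and the force $G$ are unknown. Put $\Ca=\mu U/\gamma$ and $\varepsilon=\pi^{-1}\arctan(2\,\Ca)$.

\begin{theorem}\label{main}
For every $\Pi$ as above, every $R,\mu,\gamma>0$ and $\rho\ge0$, there is $\Ca_0>0$ such that \eqref{NS} has a solution for each $0<\Ca<\Ca_0$. Its domain tends to $\Omega_0$ as $\Ca\to0$, and it has the following properties.

(i) The surface $\Gamma$ is a $C^1$ arc that meets the wall at the angle $\pi$ at its ends and lies strictly above the wall elsewhere. At a distance $d\to0$ from the advancing and receding contact points, the gap beneath it is asymptotic to $C_+d^{2-\varepsilon}$ and $C_-d^{2+\varepsilon}$ respectively, where $C_\pm=\kappa_0/2+O(\Ca)$.

(ii) The stress on the wall is integrable. The friction force equals $G|\Omega|=\zeta\mu U$ and the dissipation equals $\zeta\mu U^2$, where
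\[
\zeta=2\int_\Omega|D(v)|^2=\zeta_0+O(\Ca),\qquad0<\zeta_0<\infty.
\]
\end{theorem}

The exponents are those of the local analysis in Ref.~\cite{BT}. As in Solonnikov's work \cite{Sol}, the proof needs the coefficient of the leading term at each contact point: a solution of the equations could otherwise dip through the wall. We choose units with $\mu=\gamma=1$, so that $U=\Ca$, and allow either sign of $U$.

\emph{Step 1: weighted spaces.} Let $(r,\vartheta)$ be polar coordinates near each contact point, and continue $r$ as a smooth positive function elsewhere. We say $f\in V^k_\beta$ if $r^{-\beta}f$ is of class $H^k$ in $(\ln r,\vartheta)$ near these points and $f$ is $H^k$ elsewhere. The spaces $W^s_\beta$ on $\Gamma$ are defined in the same way, and $W_\beta^{k-1/2}$ is the trace space of $V^k_\beta$. On a half-plane or half-line the weight is used for all $r$. Sobolev multiplication gives
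\begin{equation}\label{prod}
V^2_\alpha\cdot V^k_\beta\subset V^k_{\alpha+\beta},\qquad
W^{3/2}_\alpha\cdot W^s_\beta\subset W^s_{\alpha+\beta}
\end{equation}
for $0\le k\le2$ and $0\le s\le3/2$.

A Stokes flow has \emph{weight} $\beta$ if $v\in V_\beta^2$ and $rp\in V^1_\beta$. Its data have weight $\beta$ if $r^2(\Delta v-\nabla p)\in V^0_\beta$, $r\dv v\in V^1_\beta$, the prescribed velocities lie in $W_\beta^{3/2}$, and $r$ times the prescribed stresses lie in $W^{1/2}_\beta$.

Consider the half-plane $y>0$ with elliptic boundary conditions on each half of the $x$ axis. Call $\lambda$ an \emph{exponent} if the homogeneous problem has a nonzero solution with $v$ and $rp$ homogeneous of degree $\lambda$. We use three parts of Kondrat'ev's theory \cite{Kon}.

(K1) If no exponent has real part $\beta$, data of weight $\beta$ determine a unique solution of weight $\beta$. It is bounded by the data and is given by Mellin inversion on $\re\lambda=\beta$.

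(K2) If the data have two such weights, the two solutions differ by homogeneous solutions, possibly with logarithms, whose exponents lie between the weights. The coefficients are bounded by the data.

(K3) In a bounded domain whose smooth sides meet at the angle $\pi$, a solution of weight $\beta_1$ with data of weight $\beta_2>\beta_1$ has weight $\beta_2$, provided no exponent satisfies $\beta_1\le\re\lambda\le\beta_2$.

When $v$ is prescribed on the whole axis, the exponents are the nonzero integers. The exponent $1$ carries only plane shear and constant pressure, with no logarithms \cite{KMR}.

\emph{Step 2: flow in the static drop.} For a harmonic vector field $B$, differentiation shows that
\[
v=B-y\,(\partial_xB_y-\partial_yB_x,\ \dv B),\qquad p=-2\dv B
\]
is a Stokes flow with $v=B$ and $\sigma e_y=2\partial_yB$ on $y=0$. Take $B=b\,r^\lambda\sin\lambda(\pi-\vartheta)/\sin\pi\lambda$, with $b$ a constant vector and the obvious limit at $\lambda=0$. Then $v=0$ on the negative axis, while on the positive axis
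\begin{equation}\label{traction}
v=b\,x^\lambda,\qquad x\,\sigma e_y=-2\lambda\cot(\pi\lambda)\,b\,x^\lambda .
\end{equation}
The normal stress thus depends on the normal velocity only. For $|\re\lambda|<1$ this is the only flow of degree $\lambda$ with these boundary values. Hence the mixed problem, with $v=0$ for $x<0$ and $v_y=\sigma_{xy}=0$ for $x>0$, has no exponents in that strip except $\pm1/2$.

Fix $a=2/5$. On $\Omega_0$ consider the map
\begin{equation}\label{linear}
(v,p,c)\mapsto\Big(\Delta v-\nabla p,\ \dv v-c,\ v\cdot n,\ \tau\cdot\sigma n,\ \int p\Big),
\end{equation}
where $c$ is a constant and $v|_S=0$. It is an isomorphism from flows of weight $a$ onto data of weight $a$. Indeed, the divergence theorem fixes $c$. Korn's inequality and the Lax--Milgram lemma then give a unique weak solution in $H^1\times L^2$. Hardy's inequality, available because $v|_S=0$, and local elliptic estimates show that it has weight $0$. By (K3) it has weight $a$.

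\emph{Step 3: freeing the surface.} Write $\Gamma$ as $L\int_0^t(\cos\phi,\sin\phi)\,\dd t'$ with $0\le t\le1$, and let $(\phi_0,L_0)$ describe the static drop. Near $\phi_0$ the set
\[
\mathcal M=\Big\{\phi\in\phi_0+W_a^{3/2}:\ \int_0^1\sin\phi\,\dd t=0\Big\}
\]
is a smooth manifold of codimension one. Its curves end on the wall, tangentially.

Consider the displacement $L_0\int_0^t(\tau-\tau_0)\,\dd t'$ of the static surface. Apart from a horizontal translation near the left contact point, it lies in $rW_a^{5/2}$. Extend the translation with a cutoff, and extend the rest linearly to a field in $rV_a^3$ that vanishes on $S$. The sum $\Xi$ has $\nabla\Xi$ small in $V_a^2\subset L^\infty$. Thus $(L/L_0)(\mathrm{id}+\Xi)$ maps $\Omega_0$ one-to-one onto $\Omega$ and keeps $S$ on the wall.

Pull \eqref{NS} back by this map. Replace $\dv v=0$ by $\dv v=c$, impose $\int_{\Omega_0}p=0$, and extend $\Pi$ smoothly to $y<0$. Equation \eqref{normal} becomes
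\begin{equation}\label{shape}
\phi'-L\,[1/R+\Pi(y)+Gx-U\,n\cdot\sigma n]=0
\end{equation}
in the space $Z=r^{-1}W_a^{1/2}\subset L^1(0,1)$. By \eqref{prod}, the full system is a smooth equation between Banach spaces for $(v,p,c;\phi,L,G)$, with parameter $U$. At $U=0$ it is solved by $(\phi_0,L_0,0)$ and the Stokes flow $v_0$ that Step~2 provides for the data \eqref{bc}. The derivative there is block triangular, because \eqref{shape} does not involve the flow when $U=0$. One diagonal block is \eqref{linear}.

The other block maps $T\mathcal M\times\mathbb R^2$ to $Z$ and has index zero. To see this, note that $\dd/\dd t$ maps $W_a^{3/2}$ one-to-one onto the functions in $Z$ of zero mean, so on $T\mathcal M$ it has index $-2$. The unknowns $L$ and $G$ add $2$. The remaining terms take values in $H^1(0,1)$, which embeds compactly in $Z$.

Let $(\dot\phi,\dot L,\dot G)$ lie in the kernel of this block. For all $\phi\in\mathcal M$ and all $L$,
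\begin{equation}\label{identity}
\int_0^1\big(\phi'-L[1/R+\Pi(y)]\big)\sin\phi\,\dd t=0,
\end{equation}
since $y'=L\sin\phi$ and $y$ vanishes at both ends. Differentiating \eqref{identity} at the static solution gives $\dot G\int_\Gamma x\,\dd y=\dot G|\Omega_0|=0$. What remains is the linearization of
\[
\phi'=L[1/R+\Pi(y)],\qquad y'=L\sin\phi
\]
with zero initial values. Its unique solution has $\dot\phi=(\dot L/L_0)\,t\phi_0'$. Since $\dot\phi(1)=0$ and $\phi_0'(1)>0$, we get $\dot L=0$ and $\dot\phi=0$.

Both blocks are therefore invertible, and the implicit function theorem gives solutions that depend smoothly on small $U$. They have $c=0$, because $c|\Omega|=\int_\Gamma n_x=\int_\Gamma\dd y=0$.

\emph{Step 4: the surface clears the wall.} All bounds and neighborhoods in this step are uniform for small $U\ne0$, and we assume $|\varepsilon|<1/10$. Near the origin $\Gamma$ is a graph $y=h(x)$ over $x>0$. Suppose that $h'\in W_\alpha^{3/2}$ there, with $\alpha=2/5$ or $4/5$, and put $\beta=\alpha+a$. Step~3 provides this for $\alpha=2/5$.

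Flatten the boundary by a map $(x,y)\mapsto(x,y+E)$ with $\nabla E\in V_\alpha^2$, where $E=h$ on the positive axis and $E=0$ on the negative one. Multiply $v$, $p$ and $h$ by a cutoff $\chi$ equal to $1$ near the origin, and put $H=\chi h$. We obtain a Stokes flow of weight $a$ in the half-plane, zero on the negative axis, with compactly supported bulk data of weight $\beta$. On the positive axis it satisfies
\begin{equation}\label{local}
v_y=-H'+g_1,\qquad xH''+Ux\sigma_{yy}=\kappa_0x\chi+g_2,
\end{equation}
with compactly supported $g_1\in W_\beta^{3/2}$ and $g_2\in W_\beta^{1/2}$. The error terms are of four kinds. Products of $\nabla E$ or $h'$ with a quantity of weight $a$ have weight $\beta$ by \eqref{prod}. The inertial term has weight $1+a>\beta$. The term $x[\Pi(h)-\Pi(0)+Gx]$ has every weight below $2$. Terms containing derivatives of $\chi$ vanish near the origin.

Put $m=xH''$ and $\hat m(\lambda)=\int_0^\infty m\,x^{-\lambda-1}\dd x$, so that $H'$ has transform $\hat m/\lambda$. By (K1), the flow is the sum of a part driven by the bulk data with zero boundary velocity and a superposition of the flows \eqref{traction}. Let $g_3$ be the boundary value of $x\sigma_{yy}$ for the first part. It has weight $a$. By (K2) it also has weight $\beta$, after subtracting a bounded multiple of $x$ when $\beta>1$. On $\re\lambda=a$, equations \eqref{traction} and \eqref{local} give
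\begin{gather*}
(1+2U\cot\pi\lambda)\,\hat m=N,\\
N=\kappa_0\widehat{x\chi}+\hat g_2-U\hat g_3+2U\lambda\cot(\pi\lambda)\,\hat g_1 .
\end{gather*}
Since $2U=\tan\pi\varepsilon$, this means
\begin{equation}\label{mellin}
\hat m(\lambda)=\frac{\cos\pi\varepsilon\,\sin\pi\lambda}{\sin\pi(\lambda+\varepsilon)}\,N(\lambda).
\end{equation}
By the Paley--Wiener theorem, $N$ continues to $a\le\re\lambda\le\beta$, and $|\lambda|^{1/2}N$ is bounded in $L^2$ on both edges. It is analytic inside this strip, except that for $\beta>1$
\[
N(\lambda)=\frac{\kappa_0+O(U)}{1-\lambda}+O(1)\qquad\text{for }|\lambda-1|\le\tfrac1{10}.
\]

First take $\alpha=2/5$, so that $\beta=4/5$. The factor in \eqref{mellin} is bounded and analytic in the strip. Shifting the line of inversion gives $m\in W^{1/2}_{4/5}$, and hence $h'\in W_{4/5}^{3/2}$ near the origin.

We may now repeat the argument on a smaller neighborhood with $\alpha=4/5$ and $\beta=6/5$. The zero of $\sin\pi\lambda$ cancels the pole of $N$, so the only pole of $\hat m$ is at $\lambda=1-\varepsilon$. Shifting the line gives $m=C_*x^{1-\varepsilon}+m_1$, where $m_1$ is bounded in $W^{1/2}_{6/5}$ and
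\[
C_*=\frac{\cos\pi\varepsilon\,\sin\pi\varepsilon}{\pi}\,N(1-\varepsilon)=\kappa_0+O(U).
\]
Integrating $m/x$ and applying the Cauchy--Schwarz inequality to $m_1$, we find
\begin{equation}
h'(x)=\frac{\kappa_0+O(U)}{1-\varepsilon}\,x^{1-\varepsilon}+O(x^{6/5}).
\end{equation}
As $1-\varepsilon<11/10$, it follows that $h>0$ on an interval $(0,x_0)$ independent of $U$.

Reflection in $x$ turns the left contact point into a right one. It reverses $U$ and $\varepsilon$, and the term $Gx$ changes $\kappa_0$ there by $O(U)$. The same conclusion therefore holds at that end. On the rest of $\Gamma$ the static drop is a positive distance above the wall, and so is the moving one for small $U$. This proves (i).

\emph{Step 5: friction.} Weight $a>0$ makes $\nabla v$ square integrable and the boundary stress integrable. It also removes the contributions of small arcs around the contact points when we integrate by parts. Since $(v-e_x)\cdot n=0$ on $\partial\Omega$, inertia drops out when \eqref{bulk} is tested with $e_x$ or with $v$. The two tests give
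\[
\int_S\sigma_{xy}\,\dd x=\int_\Gamma(n\cdot\sigma n)\,n_x=2\int_\Omega|D(v)|^2=\zeta.
\]
Multiplying \eqref{shape} by $\sin\phi$ and using \eqref{identity} gives $G|\Omega|=U\zeta$. Finally, $\zeta$ is smooth in $U$, and $\zeta_0=2\int|D(v_0)|^2$ is positive by Korn's inequality, because $v_0\ne0$. \hfill$\square$

\section{The price of motion}

It remains to see what becomes of the logarithm of Huh and Scriven.

\begin{theorem}\label{friction}
Let $\Pi$ be given by \eqref{vdw}, with $\theta_0\in(0,\pi)$ in \eqref{young} held fixed. As $\delta/R\to0$,
\begin{equation}\label{law}
\zeta_0=\frac{4\sin^2\theta_0}{\theta_0-\sin\theta_0\cos\theta_0}\,\ln\frac R\delta+O(1).
\end{equation}
\end{theorem}

\emph{Proof.} Take $R=\gamma=1$. Constants will depend only on $\theta_0$. By \eqref{static}, the angle $\theta=\pi-\phi$ obeys
\[
\cos\theta=\cos\theta_0+y-w\delta^2/(y+\delta)^2,
\]
and the drop tends to a circular cap. For $y\le\delta$ we have $|\cot\theta|\le C(\delta/y)^{1/2}$. For small $y\ge\delta$ we have $\cot\theta=\cot\theta_0+O(y+\delta^2/y^2)$. Integrating $\dd x/\dd y=-\cot\theta$ gives $x+y\cot\theta_0=O(\delta+y^2)$.

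Now measure $\vartheta$ from the wetted wall. These estimates and $\kappa=1+\Pi$ show that, for a fixed large $K$ and small $r_1$, the part of the drop with $K\delta<r<r_1$ is $\{0<\vartheta<\Theta(r)\}$, where
\begin{equation}\label{wedge}
|\Theta-\theta_0|+r|\Theta'|+r^2|\Theta''|\le C\eta,\qquad\eta=\frac\delta r+r.
\end{equation}

We build a trial flow $\tilde v=(\partial_y\psi,-\partial_x\psi)$. It meets the velocity conditions in \eqref{bc} if $\psi=y$ on $\partial\Omega_0$ and $\partial_y\psi=0$ on $S$. These conditions are preserved by partitions of unity, so three local choices suffice. Let $\chi$ be a cutoff on $[0,\infty)$, equal to $1$ near $0$ and to $0$ beyond $1$, and let $c_0>0$ be small.

For $r<4K\delta$, take $\psi=y-d\,\chi(d/c_0\delta)$, where $d$ is the distance to $\partial\Omega_0$. The drop is convex with curvature at most $C/\delta$, so $|\nabla^2\psi|\le C/\delta$. For $r>r_1/4$, take $\psi=y-y\chi(y/c_0)$. For $K\delta<r<r_1$, take $\psi=rF(\vartheta;\Theta(r))$, with the classical wedge solution \cite{HS,Mof}
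\[
F(\vartheta;\Theta)=\frac{\sin\Theta\,[\vartheta\cos(\Theta-\vartheta)-\cos\Theta\sin\vartheta]}{\Theta-\sin\Theta\cos\Theta}.
\]
It has $F(0)=F'(0)=0$, $F(\Theta)=\sin\Theta$ and
\[
F''+F=\frac{2\sin\Theta\,\sin(\Theta-\vartheta)}{\Theta-\sin\Theta\cos\Theta}.
\]

Write $\mathcal E(v)=2\int_{\Omega_0}|D(v)|^2$. The inner and outer regions, overlaps included, contribute $O(1)$ to $\mathcal E(\tilde v)$. In between, \eqref{wedge} gives $2|D(\tilde v)|^2=[(F''+F)^2+O(\eta)]/r^2$, with $F$ taken at $\Theta=\theta_0$. Moreover $\int\eta\,\dd r/r\le C$ and
\[
\int_0^{\theta_0}(F''+F)^2\,\dd\vartheta=\frac{2\sin^2\theta_0}{\theta_0-\sin\theta_0\cos\theta_0}.
\]
Adding the two edges shows that $\mathcal E(\tilde v)$ equals the right side of \eqref{law}.

The difference $e=\tilde v-v_0$ is divergence free, zero on $S$ and tangent to $\Gamma$. Hence $\int D(v_0):D(e)=0$, so that
\[
\mathcal E(\tilde v)-\zeta_0=\mathcal E(e)=2\int D(\tilde v):D(e).
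\]
It is enough to bound this quantity. Let $\sigma^*=O(1/r)$ be the divergence-free stress of the Stokes flow with stream function $rF(\vartheta;\theta_0)$. Let $\chi_*$ be the middle member of the partition of unity. Summation over both edges is understood. By the estimates above, $2D(\tilde v)-\chi_*\sigma^*$ is a scalar multiple of $I$ plus a term bounded in $L^2$. Integration by parts therefore gives
\begin{align*}
\mathcal E(e)\le{}&C\,\mathcal E(e)^{1/2}+\int_{\Omega_0}|\sigma^*\nabla\chi_*|\,|e|\\
&+\int_\Gamma\chi_*|\tau\cdot\sigma^*n|\,|e| .
\end{align*}
The shear stress of $\sigma^*$ vanishes at $\vartheta=\theta_0$, so $|\tau\cdot\sigma^*n|\le C\eta/r$ on $\Gamma$ by \eqref{wedge}.

Cut the middle region into dyadic sectors $A$ of radius $r_A$. After rescaling they are uniformly Lipschitz, and each has a side on the wall. The Korn, Poincar\'e and trace inequalities give
\[
r_A^{-1}\|e\|_{L^2(A)}+r_A^{-1/2}\|e\|_{L^2(\Gamma\cap\partial A)}\le C\|D(e)\|_{L^2(A)}.
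\]
Only a bounded number of sectors meet the support of $\nabla\chi_*$, where $|\sigma^*\nabla\chi_*|\le C/r^2$. Also $\sum_A\eta(r_A)\le C$. Thus $\mathcal E(e)\le C\mathcal E(e)^{1/2}$, and $\mathcal E(e)\le C$. \hfill$\square$

The prefactor in \eqref{law} is the one familiar from wedge flow and from matched asymptotics with a slip length \cite{Cox}. Here the cutoff is not put into the flow by hand: it comes from the bending of the surface by the wall's attraction. In slow motion it is the molecular length $\delta$, and not the speed-dependent length $(A_{\rm H}/6\pi\mu U)^{1/2}$ at which the two stresses of Ref.~\cite{KZ} are comparable.

\section{Rolling drops around us}

A drop may thus look like a sharp wedge and still roll at its very edge. Related rolling motion appears in molecular simulations of the first moments of spreading \cite{Per}. The usual remedy, Navier slip, has its own rigorous theory \cite{Gna}, but Theorem~\ref{main} shows that finite friction does not require it.

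The results have limits. They are two-dimensional, and stability is not addressed. We have not estimated $\Ca_0$ in terms of $\delta/R$, so \eqref{law} refers to the limit $U\to0$ taken first. Theorem~\ref{pin} allows arbitrary forces, but Theorems~\ref{main} and \ref{friction} describe the wall by an additive potential and the cohesion of the liquid by $\gamma$. They do not treat the full nonlocal Lifshitz stress and, like the paradox itself, they use the continuum equations at all scales.

The vacuum also matters. If the gap under the edge held an incompressible viscous gas that adhered to the wall, Theorem~\ref{pin}, applied to the gas, would stop the drop. With the gap empty, an ordinary liquid slides.

\end{document}
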